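\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tl}{\widetilde{\ell}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\title[The bound \(d(7d-12)\) for lines on surfaces]
{Five-point tangents and the bound \(d(7d-12)\)\\ for lines on smooth surfaces}
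\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex surface of degree \(d\ge5\) in \(\PP^3\)
contains at most \(d(7d-12)\) lines, under a nondegeneracy condition on the
singular points of its parabolic curve. The known sextic with \(180\) lines
and the known surface of degree \(12\) with \(864\) lines satisfy the
condition and attain the bound. For an arbitrary smooth surface we prove the
same bound for a weighted number of lines, with equality for Maschke's octic.
We do not know whether the unweighted bound holds without the nondegeneracy
condition.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex surface \(X\subset\PP^3\) of degree \(d\ge3\) contains a
finite number \(N(X)\) of lines. For cubics this number is \(27\). For
quartics its maximum is \(64\), by work of Segre~\cite{Segre} completed by
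Rams and Sch\"utt~\cite{RS64}. The following problem is open in every degree
\(d\ge5\); see~\cite{BauerRams}.

\begin{problem}\label{prob:main}
What is the largest number of lines on a smooth surface of degree \(d\) in
\(\PP^3\)?
\end{problem}

Bauer and Rams~\cite{BauerRams}, refining the bounds of Clebsch and Segre,
proved that \(N(X)\le11d^2-30d+18\). For quintics one has
\(N(X)\le127\)~\cite{RSquintic}. The Fermat surface has \(3d^2\) lines.
Better examples were found by Caporaso, Harris and Mazur~\cite{CHM} in degrees
\(6,8,12,20\), and by Boissi\`ere and Sarti~\cite{BS} in degree \(8\). In five
degrees the record is the value of one quadratic polynomial:
\begin{center}
\begin{tabular}{@{}lrrrrr@{}}
\toprule
\(d\) & 3 & 4 & 6 & 8 & 12\\
\midrule
most lines known & 27 & 64 & 180 & 352 & 864\\
\(d(7d-12)\) & 27 & 64 & 180 & 352 & 864\\
\(11d^2-30d+18\) & 27 & 74 & 234 & 482 & 1242\\
\bottomrule
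\end{tabular}
\end{center}
This polynomial is implicit in Segre's method. A line of the first kind, in
his terminology, meets at most \(8d-14\) other lines. Hence
\(N(X)\le d(7d-12)\) if some plane section of \(X\) consists of \(d\) such
lines. We obtain the bound with no assumption on the configuration of the
lines. Our assumption concerns the \emph{parabolic curve} of \(X\), the
divisor cut out by the Hessian.

\begin{definition}\label{def:flat}
A point \(o\in X\) is \emph{flat of order} \(k\ge3\) if, in suitable affine
coordinates centered at \(o\), the surface is a graph
\(z=\varphi(x,y)+(\text{higher terms})\), with \(\varphi\ne0\) homogeneous of
degree \(k\). Such a point is \emph{ordinary} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item the Hessian \(\Hess\varphi\) is non-zero and squarefree;
\item whenever \(\varphi(e_1+te_2)=a+bt+O(t^m)\) for a basis \(e_1,e_2\) of
\(\CC^2\), one has \(m\le7-12/k\).
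\end{enumerate}
\end{definition}

For \(k\le6\), and so on every quintic and sextic, condition~(ii) follows
from~(i); see Lemma~\ref{lem:ordinary}.

A \emph{five-point tangent} is a pair \((o,\ell)\), where
\(\ell\not\subset X\) is a line meeting \(X\) at \(o\) with multiplicity at
least five. Let \(X^{(5)}\subset X\) be the closure of the set of contact
points of the non-isolated five-point tangents. We call \(X\) \emph{tame} if
every singular point of the parabolic curve that lies in \(X^{(5)}\) is an
ordinary flat point. For example, \(X\) is tame if it has finitely many
five-point tangents. It is also tame if its parabolic curve is smooth away
from ordinary flat points.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A tame smooth surface \(X\subset\PP^3\) of degree \(d\ge5\) satisfies
\[
 N(X)\le d(7d-12).
\]
\item Let \(\varphi_6=st(s^4-t^4)\) and
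\(\varphi_{12}=st(s^{10}+11s^5t^5-t^{10})\). For \(d=6,12\), all singular
points of the parabolic curve of
\[
 X_d=\{\varphi_d(x_0,x_1)=\varphi_d(x_2,x_3)\}
\]
are ordinary flat points. Consequently, the largest number of lines on a tame
surface is \(180\) in degree \(6\) and \(864\) in degree \(12\).
\end{enumerate}
\end{theorem}

A general surface of degree \(d\ge5\) has \(5d(d-4)(7d-12)\) five-point
tangents. This count is classical; see~\cite[Chapter~11]{EH}. The idea of the
proof is that every line on \(X\) absorbs \(5(d-4)\) of them. The difficulty
comes from one-parameter families of five-point tangents, which lower the
amount absorbed by the lines they meet. Such families do occur on \(X_6\) and
\(X_{12}\). We show that the loss is recovered where they cross the parabolic
curve.

Our second result holds for all smooth surfaces. Let
\(\ell=\{x_2=x_3=0\}\) be a line on \(X=\{F=0\}\), and write
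\(F\equiv x_2A+x_3B\) modulo \((x_2,x_3)^2\), where \(A,B\in\CC[x_0,x_1]\).
Since \(X\) is smooth, \(A\) and \(B\) are coprime, and
\[
 V_\ell=\langle x_0A,\ x_1A,\ x_0B,\ x_1B\rangle\subset H^0(\ell,\cO(d))
\]
has dimension four. Let \(\beta(\ell)\) be the length of the torsion of the
cokernel of the evaluation map from \(V_\ell\otimes\cO_\ell\) to the bundle of
\(4\)-jets of \(\cO_\ell(d)\). We call \(\ell\) \emph{regular} if
\(\beta(\ell)=0\), that is, if no non-zero form in \(V_\ell\) has a root of
multiplicity at least five.

\begin{theorem}\label{thm:weighted}
Every smooth surface \(X\subset\PP^3\) of degree \(d\ge5\) satisfies
\[
 \sum_{\ell\subset X}\Bigl(1-\frac{\beta(\ell)}{5(d-4)}\Bigr)\le d(7d-12).
\]
All summands are non-negative, so \(X\) has at most \(d(7d-12)\) regular
lines. For \(d=8\) this is sharp, since the \(352\) lines of Maschke's octic
are regular.
\end{theorem}

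To our knowledge, both upper bounds are new. They fall short of a solution of
Problem~\ref{prob:main}, even for sextics, because we have not been able to
remove tameness from Theorem~\ref{thm:main}. Remark~\ref{rem:gap} shows where
the argument stops.

\section{Contact setup}\label{sec:setup}

In this section we fix the notation and collect the classical facts that we
need; see~\cite[Chapter~11]{EH}. We work over \(\CC\). The surface
\(X=\{F=0\}\) is smooth of degree \(d\ge5\), and \(N=N(X)\).

Let \(\pi\colon P\to X\) be the \(\PP^1\)-bundle of pairs \((o,\ell)\) with
\(\ell\) tangent to \(X\) at \(o\). Let \(H\) be the pull-back of the
hyperplane class, and let \(h\) be the class of the line bundle with fiber
\((T_o\ell)^*\). We have \(K_X=(d-4)H\), \(c_2(X)=d(d^2-4d+6)\) and
\(h^2-K_Xh+c_2(X)=0\). Therefore
\[
 H^3=0,\qquad H^2h=d,\qquad Hh^2=d(d-4),\qquad h^3=d(10-4d).
\]
Put \(L_j=dH+jh\). Then
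\begin{equation}\label{eq:c3}
 L_2L_3L_4=9d^3+26d^2(d-4)+24d(10-4d)=5d(d-4)(7d-12).
\end{equation}

Locally we write \(X\) as a graph \(z=f(x,y)\) in affine coordinates. On \(P\)
we use coordinates \((x,y,p)\), where \((1,p)\) is the direction of the
projection of \(\ell\) to the \((x,y)\)-plane. Put
\[
 D=\partial_x+p\,\partial_y,\qquad f_j=D^jf,\qquad r_j=D^jf_y,\qquad
 \omega=dy-p\,dx.
\]
Then
\begin{equation}\label{eq:df}
 df_j=f_{j+1}\,dx+r_j\,\omega+j\,r_{j-1}\,dp.
\end{equation}
The equations \(f_2=\dots=f_{m-1}=0\) define the scheme of pairs with contact
at least \(m\). On this scheme, \(f_m\) is a local expression of a section of
\(L_m\), namely the coefficient of order \(m\) of \(F|_\ell\) at \(o\). The
parabolic curve has class \(4(d-2)H\) and local equation
\begin{equation}\label{eq:hessian}
 \Delta=f_{xx}f_{yy}-f_{xy}^2=f_2f_{yy}-r_1^2.
\end{equation}

\begin{lemma}\label{lem:singular}
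If \(f_2=f_3=r_1=r_2=0\) at \((o,\ell)\), then \(\Delta\) vanishes to order at
least two at \(o\).
\end{lemma}

\begin{proof}
After a linear change of \(y\) we may assume \(p=0\). Then \(f_{xx}\) vanishes
to order at least two at \(o\), and \(f_{xy}\) vanishes at \(o\).
\end{proof}

Let \(\Gamma=\{f_2=f_3=0\}\subset P\). No component of \(\Gamma\) dominates
\(X\), by the Cayley--Salmon theorem, because \(X\) is not ruled. No component
is the preimage of a curve in \(X\), because the Gauss map is finite and would
contract that curve. Hence \(\Gamma\) is a curve of class \(L_2L_3\).

A line \(\ell\subset X\) lifts to a curve
\(\tl=\{(o,\ell):o\in\ell\}\subset\Gamma\), and these lifts are pairwise
disjoint. We have \(H\cdot\tl=1\) and \(h\cdot\tl=-2\). The normal bundle of
\(\tl\) in \(P\) is an extension of \(N_{\ell/X}\) by
\(\operatorname{Hom}(T_\ell,N_{\ell/X})\), so it has degree
\((2-d)-d=2-2d\).

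If \(\ell\) is the \(x\)-axis and \(\psi(x)=f_y(x,0)\), then
\begin{equation}\label{eq:linear}
 f_j\equiv\psi^{(j)}y+j\,\psi^{(j-1)}p \pmod{(y,p)^2}.
\end{equation}
Up to sign, the Jacobian of \((f_2,f_3)\) with respect to \((y,p)\) along
\(\tl\) is therefore
\[
 W=2\psi'\psi'''-3(\psi'')^2.
\]
The function \(\psi\) is the Gauss map of \(X\) restricted to \(\ell\), a
rational function of degree \(d-1>1\). Its Schwarzian derivative
\(W/2(\psi')^2\) is non-zero, so \(\tl\) has multiplicity one in \(\Gamma\).
Let \(w_\ell(o)\) be the order of \(W\) at \(o\in\ell\). The Jacobian is a
section of \((L_2+L_3)|_{\tl}\) twisted by the determinant of the conormal
bundle, and hence
\begin{equation}\label{eq:w-total}
 \sum_{o\in\ell}w_\ell(o)=(d-4)+(d-6)+(2d-2)=4d-12.
\end{equation}

\section{The excess formula}\label{sec:excess}

Write the cycle of \(\Gamma\) as
\[
 [\Gamma]=\sum_{\ell\subset X}\tl+\sum_{o\in X}\nu(o)\,\pi^{-1}(o)
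 +\sum_Z\mu_ZZ .
\]
The irreducible curves \(Z\) in the last sum are called \emph{residual}. They
satisfy \(H\cdot Z\ge1\). Let \(m_Z\ge4\) be the order of contact at a general
point of \(Z\). It is finite, since \(X\) contains only finitely many lines.
We call \(Z\) \emph{special} if \(m_Z\ge5\). The set \(X^{(5)}\) consists of
the images of the special curves, together with the points \(o\) such that
\(f_2,f_3,f_4\) vanish on the whole fiber \(\pi^{-1}(o)\).

A \emph{branch over} \(o\) is a point \(b\) of the normalization of a residual
curve \(Z\) that maps to \(o\). It inherits the numbers \(\mu_b=\mu_Z\) and
\(m_b=m_Z\), and it is special if \(Z\) is. We define the \emph{excess} at
\(o\) by
\begin{equation}\label{eq:excess}
 \varepsilon(o)=\sum_{b\text{ over }o}\mu_b\ord_bf_{m_b}+4\nu(o)
 -\sum_{\ell\ni o}w_\ell(o).
\end{equation}

\begin{proposition}\label{prop:global}
For every smooth \(X\) one has
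\[
 \sum_{o\in X}\varepsilon(o)=5(d-4)\bigl(d(7d-12)-N\bigr)
 +\sum_{Z\textup{ special}}\mu_Z(m_Z-4)\,h\cdot Z .
\]
\end{proposition}

\begin{proof}
The section \(f_{m_Z}\) has \(L_{m_Z}\cdot Z=L_4\cdot Z+(m_Z-4)\,h\cdot Z\)
zeros on the normalization of \(Z\). Moreover \(L_4\cdot\pi^{-1}(o)=4\) and
\(L_4\cdot\tl=d-8\). By~\eqref{eq:w-total}, the left-hand side equals
\[
 L_4\cdot\Gamma-(d-8)N-(4d-12)N+\sum_Z\mu_Z(m_Z-4)\,h\cdot Z .
\]
Now apply~\eqref{eq:c3}.
\end{proof}

We next bound the last term by a sum of local quantities. For a special branch
\(b\), put \(\tau_b=\ord_b\omega\) and \(\rho_b=\ord_br_1\).

\begin{lemma}\label{lem:special}
Let \(Z\) be a special curve.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has \(2r_1r_3=3r_2^2\) on \(Z\). Every parabolic point of
\(\pi(Z)\) is a singular point of the parabolic curve.
\item If \(X\) is tame, then \(\pi(Z)\) is not contained in the parabolic
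curve, the numbers \(\tau_b,\rho_b\) are finite, and
\[
 h\cdot Z\le\sum_b\bigl(\tau_b+\tfrac12\rho_b\bigr),
\]
where \(b\) runs over the normalization of \(Z\).
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:df}, on \(Z\) we have
\begin{equation}\label{eq:relations}
 r_2\,\omega+2r_1\,dp=0,\qquad r_3\,\omega+3r_2\,dp=0 .
\end{equation}
If \(\omega\) and \(dp\) both vanished identically on \(Z\), then \(\pi(Z)\)
would lie over a straight line of the \((x,y)\)-plane. Since \(f_2=0\), the
function \(f\) would be affine along that line, and \(Z\) would be the lift of
a line of \(X\). So the determinant of~\eqref{eq:relations} vanishes. At a
parabolic point we have \(r_1=0\) by~\eqref{eq:hessian}, hence \(r_2=0\), and
Lemma~\ref{lem:singular} applies. This proves~(a).

There are only finitely many flat points. Hence (a) and tameness imply that
\(r_1\not\equiv0\) on \(Z\), and then \(\omega\not\equiv0\)
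by~\eqref{eq:relations}. Let \(\delta=H\cdot Z\), and let \(g\) be the
geometric genus of \(Z\). Since \(\Delta=-r_1^2\) on \(Z\), we have
\(\sum\rho_b=2(d-2)\delta\). The form \(\omega\) represents the map from the
tangent bundle of the normalization to the line bundle with fiber
\(T_oX/T_o\ell\), whose class is \(h-K_X\). Thus
\(\sum\tau_b=2g-2+h\cdot Z-(d-4)\delta\). As \(2-2g\le2\delta\), we get
\[
 h\cdot Z\le(d-2)\delta+\sum\tau_b=\sum\bigl(\tau_b+\tfrac12\rho_b\bigr).
 \qedhere
\]
\end{proof}

For a tame surface we will prove that every point \(o\) satisfies
\begin{equation}\label{eq:local}
 \varepsilon(o)\ge\sum_{\substack{b\text{ special}\\ \text{over }o}}
 \mu_b(\mu_b-1)\bigl(\tau_b+\tfrac12\rho_b\bigr).
\end{equation}

\section{Local estimates and the upper bound}\label{sec:local}

\subsection{Points outside the special locus}

\begin{proposition}\label{prop:outside}
If \(o\notin X^{(5)}\), then \(\varepsilon(o)\ge0\).
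\end{proposition}

\begin{proof}
Let \(G=[\Gamma]-\sum\tl\). The function \(f_4\) does not vanish identically
on any component of \(G\) that meets \(\pi^{-1}(o)\). So the first two terms
of~\eqref{eq:excess} add up to the sum of the local intersection numbers
\((G\cdot\{f_4=0\})_q\) over \(q\in\pi^{-1}(o)\). It suffices to show that
this number is at least \(w_\ell(o)\) when \(q\in\tl\).

Take coordinates as in~\eqref{eq:linear}, and write \(f_2=a_1y+a_2p\) and
\(f_3=a_3y+a_4p\). Let \(I\) be the ideal of maximal minors of
\[
 \begin{pmatrix}a_1&a_3&-p\\ a_2&a_4&y\end{pmatrix},
 \qquad\text{so that}\quad I=(f_2,\ f_3,\ a_1a_4-a_2a_3).
\]
Away from \(\tl\), it equals \((f_2,f_3)\) by Cramer's rule. Its last
generator restricts to \(-W\ne0\) on \(\tl\). So \(I\) defines a curve with
cycle \(G\) near \(q\), and \(\cO_{P,q}/I\) is zero or Cohen--Macaulay by the
Hilbert--Burch theorem. Since \(f_4\in(y,p)\), we obtain
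\[
 (G\cdot\{f_4=0\})_q=\length\cO_{P,q}/(I,f_4)
 \ge\length\cO_{P,q}/(I,y,p)=w_\ell(o).\qedhere
\]
\end{proof}

\subsection{Non-parabolic points}

We will use the next lemma twice.

\begin{lemma}\label{lem:derivative}
Let \(\xi\) be a germ of a holomorphic vector field on \((\CC^2,0)\), and let
\(\vartheta\) be the contraction of \(dx\wedge dy\) with \(\xi\). Let
\(g_3\ne0,g_4,g_5,\ldots\) be holomorphic germs with
\[
 g_{j+1}-\xi g_j\in(g_3,\ldots,g_j)\qquad(j\ge3).
\]
Suppose that \(g_3=u^\mu e\), where \(u\) is irreducible, \(\mu\ge1\) and
\(u\nmid e\). Suppose also that \(\vartheta\) does not vanish identically on
\(b=\{u=0\}\). Then \(g_3,\ldots,g_{\mu+2}\) vanish on \(b\), and
\[
 \mu\ord_b\vartheta+\ord_be\le\ord_bg_{\mu+3}<\infty .
\]
\end{lemma}

\begin{proof}
Induction on \(j\) gives
\begin{equation}\label{eq:ideals}
 (g_3,\ldots,g_j)=(g_3,\xi g_3,\ldots,\xi^{j-3}g_3),
\end{equation}
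and \(g_{j+1}\equiv\xi^{j-2}g_3\) modulo this ideal. Hence
\(g_3,\ldots,g_{\mu+2}\) vanish on \(b\), and
\(g_{\mu+3}=\mu!\,(\xi u)^\mu e\) on \(b\).

Let \((x(t),y(t))\) be the normalization of \(b\), and let \(n\) be the
multiplicity of \(b\). Then \((u_y,-u_x)=c(t)\,(x',y')\) with \(c\not\equiv0\).
The left-hand side has order at least \(n(n-1)\), and \((x',y')\) has order
\(n-1\). So \(c\) is holomorphic. The result follows from
\((\xi u)\,dt=-c\,\vartheta|_b\).
\end{proof}

\begin{proposition}\label{prop:nonparabolic}
If \(o\) is not parabolic, then \(m_b=\mu_b+3\) for every branch \(b\) over
\(o\), and \eqref{eq:local} holds.
\end{proposition}

\begin{proof}
Here \(\nu(o)=0\). Let \(q\in\Gamma\) lie over \(o\). We have
\(\partial_pf_2=2r_1\ne0\) at \(q\), so \(S=\{f_2=0\}\) is a smooth surface
near \(q\), with coordinates \((x,y)\). The vector field
\[
 \xi=D-\frac{f_3}{2r_1}\,\partial_p
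\]
is tangent to \(S\). It satisfies \(f_{j+1}-\xi f_j\in(f_3)\), and the
associated form \(\vartheta\) is \(\omega\). If \(\omega\) vanished on a
branch \(b\) at \(q\), then so would \(dp\), by~\eqref{eq:df} with \(j=2\),
and \(b\) would lie on the lift of a line. So Lemma~\ref{lem:derivative}
applies to every branch at \(q\), and it gives \(m_b=\mu_b+3\).

It also gives \(\ord_bf_{m_b}\ge\mu_b\ord_b\omega+(b\cdot\tl)\). Here the
intersection number is taken on \(S\), and it is omitted if no lift \(\tl\)
passes through \(q\). If one does, then~\eqref{eq:linear} shows that
\(f_3\equiv yW/2\psi'\) modulo \(y^2\) on \(S\), so that
\(\sum_b\mu_b(b\cdot\tl)=w_\ell(o)\). Summing over \(q\), we find
\(\varepsilon(o)\ge\sum_b\mu_b^2\ord_b\omega\). This
implies~\eqref{eq:local}, because all \(\rho_b\) are zero.
\end{proof}

\subsection{Ordinary flat points}

\begin{proposition}\label{prop:flat}
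Inequality \eqref{eq:local} holds at every ordinary flat point.
\end{proposition}

\begin{proof}
Let \(f=\varphi+\cdots\) with \(\deg\varphi=k\). The form \(\varphi\) is
squarefree, because a double root of \(\varphi\) is a double root of
\(\Hess\varphi\). The leading form of \(\Delta\) is \(\Hess\varphi\), so the
parabolic curve is smooth in a punctured neighborhood of \(o\).

\emph{Step 1: the blow-up.} Blow up \(o\) and pull back \(P\). The preimage of
\(o\) is \(Q=\PP^1\times\PP^1\). Its first factor records the direction of
approach to \(o\), and its second factor the direction of \(\ell\). After a
linear change of \((x,y)\), any given point of \(Q\) lies in the chart
\((x,v,p)\) with \(y=xv\). In this chart
\[
 f_j=x^{k-j}g_j,\qquad r_j=x^{k-1-j}\hat r_j,
\]
with \(g_j\) and \(\hat r_j\) holomorphic. On \(Q=\{x=0\}\) they equal
\((D^j\varphi)(1,v)\) and \((D^j\varphi_y)(1,v)\). With
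\(\xi_0=xD=x\partial_x+(p-v)\partial_v\), we have
\begin{equation}\label{eq:recursion}
 g_{j+1}=\xi_0g_j+(k-j)g_j,\qquad \omega=x\,dv-(p-v)\,dx .
\end{equation}

The curves \(E=\{g_2=0\}\) and \(E'=\{g_3=0\}\) in \(Q\) have bidegrees
\((k-2,2)\) and \((k-3,3)\), so \(E\cdot E'=5k-12\). The curve \(E\) is a
double cover of the first factor with squarefree discriminant
\(\Hess\varphi\). It is therefore smooth and irreducible.

\emph{Step 2: the diagonal.} The curve \(E\) meets the diagonal of \(Q\)
exactly at the \(k\) roots of \(\varphi\). At such a root we may assume
\(v=p=0\) and \(\varphi=x^{k-1}y+O(y^2)\). On \(Q\), the linear parts of
\(g_2\) and \(g_3\) are
\[
 (k-1)\bigl((k-2)v+2p\bigr),\qquad (k-1)(k-2)\bigl((k-3)v+3p\bigr).
\]
These are independent, so \(E\) and \(E'\) meet transversally there. In
particular \(E\cap E'\) is finite. Exactly one branch of the curve
\(\{g_2=g_3=0\}\) passes through each of these \(k\) points. It has
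multiplicity one, and \(\hat r_1\ne0\) on it. By
Proposition~\ref{prop:nonparabolic} it is not special. Every line of \(X\)
through \(o\) gives one of these branches, so there are at most \(k\) such
lines. For each of them \(\psi\) has order \(k-1\) at \(o\), which gives
\(w_\ell(o)=2k-6\).

Let \(\mathcal B\) be the set of branches over \(o\) centered off the
diagonal, and put \(n_b=\ord_bx\). Intersecting the complete intersection
curve \(\{g_2=g_3=0\}\) with \(Q\), we obtain
\begin{equation}\label{eq:mass}
 \sum_{b\in\mathcal B}\mu_bn_b=(5k-12)-k=4(k-3).
\end{equation}

\emph{Step 3: the other branches.} Let \(b\in\mathcal B\).
By~\eqref{eq:recursion}, \(\omega\not\equiv0\) on \(b\). If \(r_1\) vanished
identically on \(b\), then so would \(r_2\), by~\eqref{eq:df} with \(j=2\). By
Lemma~\ref{lem:singular}, the parabolic curve would then be singular along the
image of \(b\), which is not the case. Hence
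Proposition~\ref{prop:nonparabolic} gives \(m_b=\mu_b+3\). The functions
\(g_2,\ldots,g_{m_b-1}\) vanish at the center of \(b\).
Definition~\ref{def:flat}(ii), with \(e_1=(1,v)\) and \(e_2=(1,p)\), yields
\begin{equation}\label{eq:mu}
 \mu_b-1\le\frac{3(k-4)}{k}.
\end{equation}
Furthermore \(\ord_bf_{m_b}=(k-3-\mu_b)n_b+\ord_bg_{m_b}\).

Suppose now that \(b\) is special. Then \(2\hat r_1\hat r_3=3\hat r_2^2\) on
\(b\) by Lemma~\ref{lem:special}(a). If \(\hat r_1\) vanished at the center of
\(b\), so would \(\hat r_2\). Lemma~\ref{lem:singular}, applied to the graph
of \(\varphi\) at \((1,v)\), would give a multiple root of \(\Hess\varphi\).
Thus \(\hat r_1\ne0\) at the center, and
\[
 \rho_b=(k-2)n_b .
\]
Since \(\partial_pg_2=2\hat r_1\), the surface \(\{g_2=0\}\) is smooth there,
with coordinates \((x,v)\). The vector field
\begin{equation}\label{eq:xi}
 \xi=\xi_0-\frac{g_3}{2\hat r_1}\,\partial_p
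\end{equation}
is tangent to it. By~\eqref{eq:recursion}, Lemma~\ref{lem:derivative} applies
with \(\vartheta=\omega\), and it gives \(\ord_bg_{m_b}\ge\mu_b\tau_b\).

\emph{Step 4: summation.} The number \(\nu(o)\) is the intersection
multiplicity at \(o\) of \(f_2(\cdot,\cdot,p)\) and \(f_3(\cdot,\cdot,p)\) for
general \(p\). Hence \(\nu(o)\ge(k-2)(k-3)\). Put
\(M=\sum_{b\in\mathcal B}n_b\mu_b(\mu_b-1)\). Using~\eqref{eq:mass}, we get
\begin{align*}
 \varepsilon(o)-\sum_{b\text{ special}}\mu_b^2\tau_b
 &\ge\sum_{b\in\mathcal B}\mu_bn_b(k-3-\mu_b)+4(k-2)(k-3)-k(2k-6)\\
 &=6(k-3)(k-4)-M .
\end{align*}
The right-hand side of~\eqref{eq:local} is at most
\(\sum_{b\text{ special}}\mu_b^2\tau_b+\frac{k-2}{2}M\). So it remains to
check that \(\frac k2M\le6(k-3)(k-4)\). This is the product
of~\eqref{eq:mass} and~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
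Every parabolic point of \(X^{(5)}\) is a singular point of the parabolic
curve. For points on the images of special curves this is
Lemma~\ref{lem:special}(a), and the remaining points of \(X^{(5)}\) are flat.
Since \(X\) is tame, Propositions~\ref{prop:outside}, \ref{prop:nonparabolic}
and~\ref{prop:flat} establish~\eqref{eq:local} at every point of \(X\).

By Lemma~\ref{lem:special}(b) and Proposition~\ref{prop:nonparabolic}, every
special curve satisfies \(m_Z-4=\mu_Z-1\). Summing~\eqref{eq:local} and using
Lemma~\ref{lem:special}(b) again, we obtain
\[
 \sum_o\varepsilon(o)\ge\sum_{Z\text{ special}}\mu_Z(m_Z-4)\,h\cdot Z .
\]
Proposition~\ref{prop:global} now gives \(N\le d(7d-12)\).
\end{proof}

\begin{remark}\label{rem:gap}
The local estimate can fail at more degenerate germs. Take
\(f=x^5-5x^3y+5xy^2\), and put \(s=x-p\) and \(t=y-px+p^2\). Then
\[
 f_2=20s^3-10t(3s+p),\qquad f_3=30(2s^2-t),\qquad f_4=120s .
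\]
At \(x=y=p=0\), the curve \(\Gamma\) has two branches. One is the special
branch \(s=t=0\), with \(\mu=2\), \(\tau=1\) and \(\rho=2\). The other is
reduced, and \(f_4\) has order one on it. This point contributes \(1\) to the
left-hand side of~\eqref{eq:local} and \(4\) to the right-hand side.
\end{remark}

\section{The extremal surfaces of degrees 6 and 12}\label{sec:examples}

The roots of \(\varphi_6\) and \(\varphi_{12}\) are the vertices of the
octahedron and of the icosahedron. The roots of their Hessians are the
vertices of the cube and of the dodecahedron, and they are simple.

\begin{lemma}\label{lem:ordinary}
Let \(\varphi\) be a binary form of degree \(k\ge3\) satisfying
Definition~\ref{def:flat}\textup{(i)}. If \(k\le6\) or
\(\varphi=\varphi_{12}\), then it also satisfies
Definition~\ref{def:flat}\textup{(ii)}.
\end{lemma}

\begin{proof}
Use coordinates \((s,t)\) dual to \(e_1,e_2\). If \(m\ge k\), then
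\(\varphi=as^k+bs^{k-1}t+ct^k\). Its Hessian is divisible by \(s^{k-3}\), and
by \(s^{2k-4}\) if \(c=0\). Hence \(m\le k\) for \(k=3,4\), and \(m\le k-1\)
for \(k=5,6\). In each case \(m\le7-12/k\).

Let \(\varphi=\varphi_{12}\) and \(m\ge5\). If \(b=0\), then \(t^{m-2}\)
divides the Hessian. So \(b\ne0\), and the Hessian does not vanish at \(e_1\).
We use the notation of the proof of Proposition~\ref{prop:flat}, with
\(f=\varphi\). The point \(q=([e_1],[e_2])\) lies in \(E\cap E'\), off the
diagonal, and \(\hat r_1(q)\ne0\). The field~\eqref{eq:xi} is tangent to \(E\)
and non-zero at \(q\). By~\eqref{eq:ideals}, \(\xi^jg_3(q)=0\) for
\(j\le m-4\). So \(E\) and \(E'\) meet at \(q\) with multiplicity at least
\(m-3\). The part of the cycle \(E\cdot E'\) off the diagonal has degree
\(36\). It is invariant under the icosahedral group, whose orbits have at
least \(12\) points. Therefore \(m\le6\), as required.
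\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
The surface \(X_d\) is smooth, since \(\varphi_d\) is squarefree. Its
parabolic curve is cut out by
\(\Hess\varphi_d(x_0,x_1)\cdot\Hess\varphi_d(x_2,x_3)\). It is the sum of two
families of \(2d-4\) distinct plane sections. Each section has an equation
\(cu^d=\varphi_d(s,t)\) with \(c\ne0\), so it is smooth.

Two sections from the first family meet only where \(x_0=x_1=0\). At such a
point the tangent plane section is \(\varphi_d(x_0,x_1)=0\). The point is flat
of order \(d\), and it is ordinary by Lemma~\ref{lem:ordinary}. The second
family is symmetric.

Consider a point where sections from different families meet. After linear
changes in \((x_0,x_1)\) and in \((x_2,x_3)\), it is \([1:0:1:0]\), and the
equation of \(X_d\) is
\[
 x_0^d+ax_0^{d-3}x_1^3+O(x_1^4)=x_2^d+a'x_2^{d-3}x_3^3+O(x_3^4).
\]
Here \(aa'\ne0\), because the roots of the Hessian are simple. The point is
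flat of order three, with leading form proportional to \(a'x_3^3-ax_1^3\), so
it is ordinary. Thus \(X_d\) is tame.

As in~\cite{CHM,BS}, the surface contains the \(d^2\) lines joining a root of
\(\varphi_d(x_0,x_1)\) to a root of \(\varphi_d(x_2,x_3)\). It also contains
the graph of every linear map preserving \(\varphi_d\). There are \(6\cdot24\)
such maps for \(d=6\), and \(12\cdot60\) for \(d=12\). This gives \(180\) and
\(864\) lines, which is the bound of part~(i).
\end{proof}

\section{The weighted bound and Maschke's octic}\label{sec:weighted}

We use the following positivity result~\cite[Theorem~12.1(a) and
\S14.1]{Fulton}. Let \(\cJ\) be a globally generated bundle of rank \(n\) on a
smooth projective \(n\)-fold, and take a section of \(\cJ\). Let \(C_i\) be
the components of the normal cone to its zero scheme, embedded in \(\cJ\), and
let \(m_i\) be their multiplicities. Then \(c_n(\cJ)=\sum m_i\,0^![C_i]\), and
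every class \(0^![C_i]\) has non-negative degree.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Consider the fivefold of all pairs \((o,\ell)\) with \(o\in\ell\subset\PP^3\).
Let \(U\) be the tautological bundle of rank two, and let \(\cJ\) be the
bundle of \(4\)-jets at \(o\) of sections of \(\cO_\ell(d)\). Taking the
\((d-4)\)-fold polar with respect to \(o\) identifies \(\cJ\) with
\(\Sym^4U^*\otimes\cO((d-4)H)\). So \(\cJ\) is globally generated. It is
filtered by \(L_0,\ldots,L_4\), and \(P\) has class \(L_0L_1\). Hence
\(c_5(\cJ)=5d(d-4)(7d-12)\) by~\eqref{eq:c3}.

The form \(F\) defines a section of \(\cJ\), which vanishes on each lift
\(\tl\). The normal bundle of \(\tl\) in the fivefold is trivial of rank four.
The differential of the section along \(\tl\) is the evaluation map
\[
 V_\ell\otimes\cO_\ell\longrightarrow\cJ|_{\tl}\cong\cO_\ell(d-4)^{\oplus5}.
\]
It is injective at a general point, where the vanishing orders of \(V_\ell\)
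are \(0,1,2,3\). So the saturation of its image is one of the cones \(C_i\),
with \(m_i=1\). This saturation has degree \(\beta(\ell)\). Its contribution
is the degree of the quotient line bundle, which is
\(5(d-4)-\beta(\ell)\ge0\). Dropping all other contributions gives the
inequality.

Maschke's octic is defined by
\[
 \sum_ix_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2=0 .
\]
It is invariant under a subgroup of \(\mathrm{PGL}_4(\CC)\) of order
\(11520\), an extension of \(S_6\) by \((\mathbb Z/2)^4\). Its \(352\) lines
form two orbits, of lengths \(160\) and \(192\); see~\cite{BS,BvG}. For each
line, \(W\) is the Wronskian of \(V_\ell\) up to a unit, and it has \(20\)
zeros. A root of multiplicity at least five of a form in \(V_\ell\) is a
multiple zero of \(W\).

A line \(\ell\) in the orbit of length \(192\) has a stabilizer of order
\(60\). This group has no element of order \(15\), so it is \(A_5\). It acts
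non-trivially on \(\ell\). Otherwise it would act trivially on the pencil of
planes through \(\ell\) as well, by equivariance of the Gauss map, and it
would be cyclic. The only effective divisor of degree \(20\) invariant under
the icosahedral group is the reduced orbit of length \(20\). So \(\ell\) is
regular.

Now let \(\alpha^8+14\alpha^4+1=0\). The line
\(\{[\alpha s:s:\alpha t:t]\}\) lies on the octic. Up to a common non-zero
factor, it has
\[
 A=s^7+7s^3t^4,\qquad B=t^7+7s^4t^3 .
\]
For \(s=1\) we get \((B/A)'=21t^2(t^4-1)^2/A^2\). So the Gauss map has six
ramification points, each of index three. In particular, the line is not in
the orbit just considered. At these six points the vanishing orders of
\(V_\ell\) are \(0,1,3,4\), which accounts for twelve zeros of \(W\). The pair
\((A,B)\) is proportional to the gradient of the octahedral form
\(s^8+14s^4t^4+t^8\). Hence the remaining eight zeros form an invariant
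divisor, which must be the reduced orbit of length eight. This line is regular
too, and so are all \(352\) lines.
\end{proof}

\section{Further questions}\label{sec:questions}

The main question is whether \(N(X)\le d(7d-12)\) for every smooth surface. A
positive answer would solve Problem~\ref{prob:main} in degrees \(6\), \(8\)
and \(12\), and it would lower the bound for quintics from \(127\) to \(115\).
By Theorem~\ref{thm:main}, a counterexample must carry a one-parameter family
of five-point tangents whose locus of contact passes through a singular point
of the parabolic curve other than an ordinary flat point.
Remark~\ref{rem:gap} suggests that a global argument is needed for such
families.

Second, condition~(ii) of Definition~\ref{def:flat} enters only through the
inequality \(\frac k2M\le6(k-3)(k-4)\). It would be useful to know for which
\(k\ge7\) this inequality follows from condition~(i) alone.

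Finally, we do not know whether \(d(7d-12)\) is attained in any degree other
than \(3\), \(4\), \(6\), \(8\) and \(12\).

\end{document}
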